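\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\ns}{\mathbf n^*}
\newcommand{\nt}{\widetilde{\mathbf n}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
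\newcommand{\oneC}{\mbox{$(\mathrm{Coex}_{1,3})$}}
\newcommand{\twoC}{\mbox{$(\mathrm{Coex}_{2,3})$}}

\begin{document}

\title[The fate of a dormancy trait after its emergence]{The fate of a microbial dormancy trait\\ after its emergence during a virus epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blath and Tóbiás showed that a single host with a costly, contact-mediated dormancy trait can found a population of the order of the carrying capacity $K$ among hosts that are in stable equilibrium with a lytic virus. Their theorem ends at that moment, which comes after a time of order $\log K$. They conjectured that the mutant then either fixates or settles at a coexistence equilibrium. We extend their theorem to times exponential in $K$. Under its original hypotheses, the virus stays macroscopic for that long. Under one explicit inequality for the resident parameters, so does the dormancy trait. If infection and dormancy are short-lived, we prove the conjectured outcome and find the time to fixation or coexistence. In general, however, the conjecture is false. On an open set of parameters for which it predicts fixation of the mutant, the mutant becomes macroscopic, throws the residents into large oscillations, and dies out within a time of order $\log K$. In a second example all types coexist, but the coexistence equilibrium is unstable.
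\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Some microbes respond to contact with a virus by falling dormant, and thereby avoid infection. Blath and Tóbiás \cite{BT25} asked whether such a trait can spread if it lowers the birth rate. In an individual-based model, they determined when a single mutant can reach a macroscopic population size, with what probability, and how fast. They call this event the \emph{emergence} of dormancy.

Emergence matters for evolution only if it lasts. The later history of the population is the subject of Conjectures 4.1--4.3 in \cite{BT25}, where Conjecture 4.2 is put forward as the full version of the main theorem. According to these conjectures, the outcome can be read off from the two invasion conditions, provided that the equilibria with a single host type are locally stable. In this paper we prove that full version in an open parameter regime, prove long-term survival under an explicit condition, and show that neither conclusion follows from local stability alone.

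\subsection{The stochastic individual-based model}
We use the model of \cite{BT25}. Resident hosts are active (1a) or infected (1i). Mutant hosts are active (2a), dormant (2d) or infected (2i). Free virions have type 3. The counts form a Markov chain
$\bN=(N_{1a},N_{1i},N_{2a},N_{2d},N_{2i},N_3)$ on $\N_0^6$. With $N_1=N_{1a}+N_{1i}$ and $N_2=N_{2a}+N_{2d}+N_{2i}$, its transitions are the following.
\begin{enumerate}[(I)]
\item An active host of type $k\in\{1,2\}$ gives birth to an active host of its type at rate $\lambda_k$, and dies at rate $\mu_1+C(N_1+N_2)/K$.
\item Each active host meets each virion at rate $D/K$. A host of type 1a then absorbs the virion and becomes infected. A host of type 2a does the same with probability $p=1-q$. With probability $q$ it becomes dormant and the virion stays free.
\item An infected host recovers at rate $r$. At rate $v$ it dies and releases $m$ virions.
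\item A dormant host becomes active at rate $\sigma$ and dies at rate $\kappa\mu_1$.
\item A virion decays at rate $\mu_3$.
\end{enumerate}
Here $0<\mu_1<\lambda_2<\lambda_1$, $q\in(0,1)$, $\kappa\ge0$, $m\in\N$, and the other parameters are positive. We write $\bN^K=\bN/K$.

\subsection{Large populations: The dynamical system and its equilibria}
On bounded time intervals, $\bN^K$ converges to a solution $\mathbf n$ of a system of ODEs. We abbreviate
\begin{gather*}
(a,i,b,d,j,y)=(n_{1a},n_{1i},n_{2a},n_{2d},n_{2i},Dn_3),\\
n_1=a+i,\quad n_2=b+d+j,\quad H=n_1+n_2,\quad I=i+j,\quad S=a+pb,\quad W=y+DI,\\
g_k=\lambda_k-\mu_1,\quad \rho=r+v,\quad \tau=\kappa\mu_1+\sigma,\quad \theta=r/\rho,\quad \eta=\sigma/\tau,\quad M=mv/\rho .
\end{gather*}
Then the system is
\begin{equation}\label{ode}
\begin{aligned}
\dot a&=a(g_1-CH-y)+ri, &\quad \dot i&=ya-\rho i,\\
\dot b&=b(g_2-CH-y)+rj+\sigma d, & \dot d&=qyb-\tau d,\qquad \dot j=pyb-\rho j,\\
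\dot y&=DmvI-DyS-\mu_3y .
\end{aligned}
\end{equation}
Let $\varphi_t$ be its semiflow on $\R_+^6=[0,\infty)^6$. Open subsets of $\R_+^6$ are understood to be relatively open. We always assume $M>1$ and put
\[
\alpha=D(M-1),\qquad S^*=\mu_3/\alpha,\qquad \ell_1=1-\theta,\qquad \ell_2=p\ell_1+q(1-\eta).
\]
The weighted totals $A=a+\theta i$, $B=b+\eta d+\theta j$ and $Y=y+DMI$ satisfy
\begin{equation}\label{ABY}
\dot A=af_1,\quad \dot B=bf_2,\quad \dot Y=yf_3,\qquad\text{where } f_k=g_k-CH-\ell_ky\ \ (k=1,2),\quad f_3=\alpha(S-S^*).
\end{equation}

Under the condition \oneC, namely $S^*<g_1/C$, the face $\{n_2=0,\,n_1>0,\,W>0\}$ contains exactly one equilibrium $\ns$. It has
\begin{equation}\label{nstar}
a^*=S^*,\qquad i^*=a^*y^*/\rho,\qquad y^*=\rho\,\frac{g_1-Ca^*}{v+Ca^*}.
\end{equation}
Under \twoC, namely $S^*<pg_2/C$, the face $\{n_1=0,\,n_2>0,\,W>0\}$ contains exactly one equilibrium $\nt$. We call an equilibrium \emph{stable} if all eigenvalues of its Jacobi matrix have negative real parts. We say that $\ns$ or $\nt$ is \emph{stable in its face} if this holds for the system restricted to that face. It \emph{attracts its face} if all solutions in the face converge to it.

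The host equations have the form $(\dot a,\dot i)^{\mathsf T}=\mathsf A_1(\mathbf n)(a,i)^{\mathsf T}$ and $(\dot b,\dot d,\dot j)^{\mathsf T}=\mathsf A_2(\mathbf n)(b,d,j)^{\mathsf T}$. The matrices $\mathsf A_k$ are affine in $\mathbf n$, have non-negative off-diagonal entries, and are irreducible if $y>0$. Let $\lambda^*$ and $\wt\lambda$ be the Perron eigenvalues of $\mathsf A_2(\ns)$ and $\mathsf A_1(\nt)$. By \eqref{ABY}, they have the signs of $f_2(\ns)$ and $f_1(\nt)$, respectively. The two invasion conditions of \cite{BT25} are
\[
f_2(\ns)=q(\eta-\theta)y^*-(\lambda_1-\lambda_2)>0\qquad\text{and}\qquad f_1(\nt)=\lambda_1-\lambda_2-q(\eta-\theta)\wt y>0 .
\]

\subsection{Informal statement of the main result}
The chain starts with a single type 2 individual, which is active, and $\bN^K(0)\to\ns$ in probability. Let $T_0^k$ be the extinction time of type $k$. Let $T_\beta$ be the first time at which all six coordinates of $\bN^K$ exceed $\beta$, and let $\mathcal I=\{T_\beta<T_0^2\}$ be the event of emergence. The hypothesis for emergence is
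\begin{equation}\label{E}\tag{E}
\oneC\text{ holds},\qquad \ns\text{ is stable in its face},\qquad f_2(\ns)>0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{BT25}}]\label{thm-BT}
Assume \eqref{E}. For all sufficiently small $\beta>0$, $\P(\mathcal I)$ tends to $1-s_{2a}\in(0,1)$, the survival probability of an explicit three-type branching process. Conditional on $\mathcal I$, we have $T_\beta/\log K\to1/\lambda^*$ in probability. Conditional on $\{T_0^2<T_\beta\}$, we have $T_0^2/\log K\to0$ in probability.
\end{theorem}

\begin{theorem}[After emergence -- informal version]
Assume \eqref{E} and condition on $\mathcal I$. The following hold with probability tending to one, for some $c>0$.
\begin{enumerate}[(1)]
\item The virus stays macroscopic until time $e^{cK}$. If \twoC\ fails, so does type 1.
\item The dormancy trait stays macroscopic until time $e^{cK}$ if
\begin{equation}\label{G}\tag{G}
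Dmv\Big(\frac{\lambda_1-\mu_1}{C}-n_{1a}^*\Big)\le(r+v)^2 .
\end{equation}
\item If infection and dormancy are short-lived and the parameters are not critical, the outcome is the conjectured one. Either the population reaches the coexistence equilibrium at time $\sim\log K/\lambda^*$, or type 2 fixates at time $\sim(1/\lambda^*+1/|\wt\lambda|)\log K$.
\item On an open set of parameters for which fixation of type 2 was conjectured, type 2 dies out by time $O(\log K)$ and type 1 survives.
\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm-persist}--\ref{thm-back}. Condition \eqref{G} involves no parameter of the mutant.

\subsection{Organization of the paper}
Section~\ref{sec-ode} states the results on \eqref{ode} and proves those on permanence and on the resident equilibrium. Section~\ref{sec-stoch} states and proves the theorems on the Markov chain. Section~\ref{sec-disc} discusses related work and what remains open. The proofs for short stages are in Appendix~\ref{app-short}, and those for the counterexamples are in Appendix~\ref{app-counter}. The letter $L$ denotes positive constants that may change from line to line, and $\|\cdot\|$ is the maximum norm.

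\section{Results on the dynamical system}\label{sec-ode}

\subsection{Permanence and global stability of the resident equilibrium}
Let $\cX\subset\R_+^6$ be open and forward invariant. A compact set $\Gamma\subset\cX$ is \emph{absorbing} if every compact $\mathcal K\subset\cX$ satisfies $\varphi_t\mathcal K\subset\Gamma$ for all large $t$. If such a $\Gamma$ exists, we call $\cX$ \emph{permanent}.

\begin{prop}[Permanence]\label{prop-perm}
Assume \oneC. Let $\cX_0=\{H>0,W>0\}$ if \twoC\ holds, and $\cX_0=\{n_1>0,W>0\}$ otherwise.
\begin{enumerate}[(1)]
\item $\R_+^6$ and $\cX_0$ are permanent.
\item If $\ns$ attracts its face and $f_2(\ns)>0$, then $\cX_0\cap\{n_2>0\}$ is permanent.
\item If \twoC\ holds, $\nt$ attracts its face and $f_1(\nt)>0$, then $\cX_0\cap\{n_1>0\}$ is permanent.
\end{enumerate}
\end{prop}

The next result verifies the global hypothesis in (2). Besides \eqref{G}, it covers the resident parameters of the simulations in \cite[Figure 1]{BT25}, which violate \eqref{G}:
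\begin{equation}\label{sim}
\lambda_1=3.15,\qquad \mu_1=C=r=v=1,\qquad D=\mu_3=0.5,\qquad m=10 .
\end{equation}

\begin{prop}[Global stability of the resident equilibrium]\label{prop-global}
Assume either \oneC\ and \eqref{G}, or \eqref{sim}. Then $\ns$ is stable in its face and attracts its face.
\end{prop}

\subsection{Short infected and dormant stages}
An infection lasts $1/\rho$ on average, and a period of dormancy lasts $1/\tau$. The system \eqref{ode} is determined by these two durations and the vector
$\mathfrak p=(g_1,g_2,C,D,\mu_3,q,\theta,\eta,M)$. Put
\[
y^*_\infty=\frac{g_1-CS^*}{\ell_1},\qquad \wt y_\infty=\frac{g_2-CS^*/p}{\ell_2}.
\]
We call $\mathfrak p$ \emph{non-critical} if $y^*_\infty>0$, $\wt y_\infty\ne0$, and $g_1-g_2$ differs from both $(\ell_1-\ell_2)y^*_\infty$ and $(\ell_1-\ell_2)\wt y_\infty$. The first requirement is \oneC. The others exclude the borders between regimes.

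\begin{prop}[Global convergence]\label{prop-short}
Every non-critical $\mathfrak p_0$ has a neighbourhood $\mathcal P$ and a number $R$ such that the following holds if $\mathfrak p\in\mathcal P$ and $\rho\wedge\tau\ge R$. The equilibria $\ns$ and, if it exists, $\nt$ are stable in their faces and attract them. All solutions with $n_1,n_2,W>0$ converge to one stable equilibrium $\mathbf n_\infty$, which is
\begin{enumerate}[(i)]
\item $\ns$, if $f_2(\ns)<0$;
\item $\nt$, if \twoC\ holds and $f_1(\nt)<0$;
\item a coordinatewise positive equilibrium $\mathbf x$, in all other cases.
\end{enumerate}
\end{prop}

We refer to these parameters as the \emph{short-stage regime}. Apart from critical cases, one enters it from any parameters with \oneC\ by multiplying $r$, $v$ and $\sigma$ by a large factor. Thus \cite[Conjecture 4.1]{BT25} is true in this regime.

\subsection{Two counterexamples}
Let $\chi=n_2/n_1$. The first example has two free parameters, $g$ and $C$:
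\begin{equation}\label{ex1}
r=v=D=1,\quad m=10,\quad \mu_3=\kappa=\tfrac12,\quad \mu_1=2,\quad q=\tfrac34,\quad g_2=\sigma=g,\quad g_1=g+1 .
\end{equation}

\begin{prop}[A second resident attractor]\label{prop-back}
Assume \eqref{ex1}. Let $g$ be sufficiently large, and then $C>0$ sufficiently small.
\begin{enumerate}[(1)]
\item $\ns$ and $\nt$ exist and are stable in their faces, and $f_2(\ns)>0>f_1(\nt)$.
\item $\ns$ is hyperbolic and has a one-dimensional unstable manifold. Exactly one branch of it, the \emph{positive branch}, starts into $\R_+^6$.
\item There is a bounded open set $O\subset\R_+^6$ that meets both the positive branch and $\{n_2=0\}$, with $\overline O\subset\{n_1>0,W>0\}\setminus\{\ns\}$, and with the following property. For some compact $O'\subset O$ and some $T<\infty$, every $\bz\in\overline O$ has a time $t(\bz)\in[1,T]$ with
\[
\varphi_{t(\bz)}\bz\in O'\qquad\text{and}\qquad \chi(\varphi_{t(\bz)}\bz)\le\tfrac12\chi(\bz).
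\]
\end{enumerate}
\end{prop}

\begin{prop}[An unstable coexistence equilibrium]\label{prop-unstable}
Let $g_1=7$, $g_2=6$, $C=v=1$, $m=2$, $D=\mu_3=1/20$, $\sigma=3$ and $\kappa=0$, and let $r,p>0$ be sufficiently small. Then \eqref{E} and \eqref{G} hold and \twoC\ fails. The system has a coordinatewise positive equilibrium whose Jacobi matrix has an eigenvalue with positive real part.
\end{prop}

\begin{remark}[All four parts of Conjecture 4.1 fail in general]
Part (A) of \cite[Conjecture 4.1]{BT25} says that $\ns$ attracts its face whenever it is stable there. Solutions starting in $O\cap\{n_2=0\}$ contradict this. Part (C) predicts, for \eqref{ex1}, that all positive solutions tend to $\nt$. Those starting in $O$ have $n_2\to0$. Part (D) predicts that the equilibrium in Proposition~\ref{prop-unstable} is stable.

Part (B) is the analogue of (A) for $\nt$. Modify \eqref{ex1} by taking $q=0$ and $g_1>g_2=g+1$. On $\{n_1=d=0\}$, the variables $(b,j,y)$ then obey the resident system of \eqref{ex1}, and $\dot d=-\tau d$ everywhere. So $\nt$ is stable in its face, while for small $\delta$ the set $(\overline O\cap\{n_2=0\})\times\{d\le\delta\}$ returns into its interior at times in $[1,T]$. Both properties persist for small $q>0$.
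\end{remark}

\subsection{Proof of Propositions~\ref{prop-perm} and~\ref{prop-global}}

\begin{lemma}\label{lem-bounds}
The set $\{CH\le g_1\}$ is forward invariant. Every solution has $\limsup CH\le g_1$, and $\limsup CH\le g_2$ if $n_1=0$. There is a constant $L_0$, locally bounded in $\mathfrak p$ and independent of $\rho$ and $\tau$, such that every solution eventually satisfies
\[
H,Y\le L_0,\qquad a\ge c_0A,\quad b\ge c_0B,\quad y\ge c_0Y,\qquad\text{where } c_0=\frac{\rho\wedge\tau}{L_0+\rho\wedge\tau}.
\]
\end{lemma}

\begin{proof}
Since $\dot H=a(g_1-CH)+b(g_2-CH)-vI-\kappa\mu_1d$, the function $H\vee(g_1/C)$ is non-increasing. By \eqref{ABY} and $\ell_2\ge p\ell_1$, the function $U=A+B+\ell_1Y/\alpha$ satisfies
\[
\dot U\le g_1H-\mu_3\ell_1y/\alpha\le LH-\mu_3U .
\]
So solutions are bounded. If $H$ tended to a limit above $g_1/C$, then $a=b=I=0$ on the $\omega$-limit set. There $0=\dot b=\sigma d$, so that $H=0$, which is absurd. The case $n_1=0$ is the same with $g_2$ in place of $g_1$. The inequality for $U$ now bounds $\limsup Y$.

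Finally, $u=1-b/B=(\eta d+\theta j)/B$ satisfies
$\dot u\le(y+|f_2|)(1-u)-(\rho\wedge\tau)u$. The same holds for $1-a/A$ with the coefficient $y+|f_1|$, and for $1-y/Y$ with $DMS+|f_3|$. These coefficients are eventually bounded in terms of $\mathfrak p$.
\end{proof}

The next lemma is a version of the method of average Lyapunov functions \cite{H84,S00,HS10}. By an \emph{invariant measure in} a set, we mean an invariant probability measure whose support is a compact subset of it.

\begin{lemma}\label{lem-avg}
\begin{enumerate}[(1)]
\item An open forward invariant set $\cX$ is permanent if some compact subset of $\cX$ meets every forward orbit in $\cX$.
\item Let $\cX$ be permanent. Let $U\ge0$ be a linear function such that $\{U=0\}$ and $\{U>0\}$ are forward invariant. Let $F$ be continuous, with $\dot U\ge FU$ eventually along every orbit. If $\int F\,\dd\nu>0$ for all invariant measures $\nu$ in $\cX\cap\{U=0\}$, then $\cX\cap\{U>0\}$ is permanent.
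\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enlarge the compact set to an open set $V$ with compact closure in $\cX$. By compactness, all orbits from a compact $\mathcal K\subset\cX$ visit $V$ during some interval $[1,T(\mathcal K)]$. Hence $\varphi_{[0,T(\overline V)]}\overline V$ is forward invariant and absorbing.

(2) Let $\Gamma$ be absorbing for $\cX$. If the claim fails, then by (1), for each $l\in\N$ some orbit in $\cX\cap\{U>0\}$ avoids $\Gamma\cap\{U\ge1/l\}$. A limit point $\nu_l$ of its occupation measures is invariant and is carried by $\Gamma\cap\{U\le1/l\}$. Since $\log U$ is bounded above along the orbit, $\int F\,\dd\nu_l\le0$. A limit point of $(\nu_l)$ contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-perm}]
By Lemmas~\ref{lem-bounds} and~\ref{lem-avg}(1), $\R_+^6$ is permanent. We now apply Lemma~\ref{lem-avg}(2) repeatedly. Write $[s]=\min\{s,c_0s\}$. By \eqref{ABY} and Lemma~\ref{lem-bounds}, the inequality $\dot U\ge FU$ holds eventually for each of the pairs
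\[
(U,F)=(A+B,[f_1\wedge f_2]),\qquad (A,[f_1]),\qquad (Y,[f_3]).
\]
On $\{W=0\}$, the coordinate $d$ decays. On $\{W=d=0\}$, the ratio $a/b$ increases strictly. So the invariant measures in $\{W=0\}$ are mixtures of the point masses at $0$, at $\bar{\mathbf n}_1$ (where $H=a=g_1/C$), and at $\bar{\mathbf n}_2$ (where $H=b=g_2/C$).

Suppose that \twoC\ holds. The only invariant measure in $\{H=0\}$ is $\delta_0$, so the first pair shows that $\{H>0\}$ is permanent. As $f_3>0$ at $\bar{\mathbf n}_1$ and $\bar{\mathbf n}_2$, the third pair shows that $\cX_0$ is permanent.

Suppose that \twoC\ fails, and let $\nu$ be an invariant measure in $\{n_1=0\}$. By Poincaré recurrence and Lemma~\ref{lem-bounds}, $S\le pH\le S^*$ on its support. Since $\int yf_3\,\dd\nu=0$, any point of the support with $y>0$ has $b=H>0$, and hence $j=0$. But from such a point, $y$ and $j$ are both positive at all later times. Thus $y=0$ and $f_1\ge g_1-g_2>0$ on the support. The second pair shows that $\{n_1>0\}$ is permanent, and then the third shows that $\cX_0$ is.

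For (2), let $\bu$ be a positive left Perron vector of $\mathsf A_2(\ns)$. Take $U=\bu\cdot(b,d,j)$ and $F=\lambda^*-L\|\mathbf n-\ns\|$ with $L$ large. The only invariant measure in $\cX_0\cap\{n_2=0\}$ is $\delta_{\ns}$, and $F(\ns)>0$. Part (3) follows in the same way from $\mathsf A_1(\nt)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-global}]
\emph{Step 1: Local stability.} Put $c=Ca^*$ and $e=Da^*$, so that $\mu_3=(M-1)e$. In the face, the characteristic polynomial at $\ns$ is $z^3+c_1z^2+c_2z+c_3$, where
\begin{equation}\label{RH}
c_1=c+\theta y^*+\rho+Me,\quad c_2=c(\rho+y^*+Me)+(\theta M-1)ey^*,\quad c_3=\mu_3y^*(v+c).
\end{equation}
By \eqref{nstar}, condition \eqref{G} says that $c\rho\ge Mey^*(v+c)/\rho$. Hence $c_2\ge\mu_3y^*(1+c/\rho)$, and so $c_1c_2>\rho c_2>c_3$. This is the Routh--Hurwitz condition. For \eqref{sim} we have $a^*=1/4$, $y^*=3.04$, $c_1>4$ and $c_2>1.9=c_3$, so it holds there too.

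By Proposition~\ref{prop-perm}(1), every orbit in the face has a compact $\omega$-limit set in $\{a,i,y>0\}$. Let $\av\cdot$ denote the mean under an invariant measure in this set. It suffices to show that the measure is $\delta_{\ns}$, since then the orbit accumulates at $\ns$ and converges by local stability. We use throughout that time derivatives of $C^1$ functions have mean zero.

\emph{Step 2: The virus.} Put
\[
\xi=a-a^*,\qquad P=\rho i/y,\qquad \zeta=P-a^*,\qquad \bar\xi=\zeta\,\frac{\rho+DMP}{\rho+DP}.
\]
Then $\rho W=y(\rho+DP)$ and $\dot y=Dy(M\zeta-\xi)$. Therefore
\[
\dot Y=\alpha y\xi,\qquad \dot W=\alpha y\zeta,\qquad \dot P=(\rho+DP)(\xi-\bar\xi).
\]
The first equation gives $\av{y\xi}=0$. The second, applied to $\log W$, gives $\av{\zeta/(\rho+DP)}=0$. The third gives $\av{h(P)(\xi-\bar\xi)}=0$ for all continuous $h$, so $\bar\xi$ is the conditional mean of $\xi$ given $P$. In particular $\av{\zeta^2}\le\av{\zeta\bar\xi}=\av{\zeta\xi}$. We obtain
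\begin{equation}\label{virusid}
\av\xi=\av{\bar\xi}=DM\Big\langle\frac{\zeta^2}{\rho+DP}\Big\rangle,\qquad \av{\zeta^2}\le\av{\xi^2}.
\end{equation}

Next, let $\Psi=\int_{a^*}^P(s-a^*)(\rho+Ds)^{-2}\,\dd s\ge0$. For $\zeta>0$ we have $\Psi\le\zeta^2/(\rho(\rho+DP))$. Hence, for either sign of $\zeta$,
\[
\alpha\rho\zeta\Psi\le\frac{\alpha P\zeta^2}{\rho+DP}\le\zeta\bar\xi,\qquad\text{and so}\qquad
\ddt(\rho W\Psi)=y\zeta(\alpha\rho\Psi+\xi-\bar\xi)\le y\zeta\xi .
\]
It follows that
\begin{equation}\label{ixi}
\rho\av{i\xi}=\av{y\zeta\xi}+a^*\av{y\xi}\ge0 .
\end{equation}

\emph{Step 3: The hosts, under \eqref{G}.} From $\dot n_1=a(g_1-Cn_1)-vi$ we get the identities
\begin{align*}
v\,\ddt(a-a^*\log a)&=\rho\xi(g_1-Cn_1)-vy\xi-r\dot n_1+ra^*\frac{\dot n_1}{a},\\
\frac{\dot n_1}{a}&=\frac{g_1+v-Cn_1}{vn_1}\,\dot n_1-\frac{\dot n_1^2}{van_1}.
\end{align*}
The second shows $\av{\dot n_1/a}\le0$, because its first term on the right is a time derivative. The first then gives $\av{\xi(g_1-Cn_1)}\ge0$. Insert $n_1=a^*+\xi+i$ and use \eqref{ixi}, \eqref{virusid} and \eqref{G}:
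\[
\av{\zeta^2}\le\av{\xi^2}\le\Big(\frac{g_1}C-a^*\Big)\av\xi\le\Big\langle\frac{\rho\,\zeta^2}{\rho+DP}\Big\rangle .
\]
As $P>0$, this forces $\zeta=\xi=0$ on the support. There $a=a^*$, $i=a^*y/\rho$ and $\dot a=0$, which gives $y=y^*$.

\emph{Step 4: The hosts, under \eqref{sim}.} Put $X=\xi/a^*>-1$, $\Pi=n_1/a\ge1$ and $u=1-2.52/\Pi$, noting that $n_1^*/a^*=2.52$. A direct calculation gives
\[
\ddt\big(a-a^*\log a+n_1-n_1^*\log n_1\big)=-\xi(y-y^*)-a^*\Pi Q,\qquad Q=\tfrac12X^2+\tfrac34Xu+\tfrac54u^2 .
\]
Let $s=P/a^*$ and $\bar X=\bar\xi/a^*=(s-1)(16+5s)/(16+s)$. Taking means and using \eqref{virusid},
\begin{equation}\label{simid}
\av{\Pi Q}=y^*\av X=\av{h(s)\bar X^2},\qquad h(s)=\frac{15.2\,(16+s)}{(16+5s)^2}.
\end{equation}
Completing the square gives $Q\ge\frac{31}{80}X^2$. Moreover, $(1+X^+/2)Q\ge\frac{31}{80}(1-u)X^2$. This is clear for $u\ge0$. For $u<0$ and $X\le0$ it follows from $Q\ge\frac12(1-u)X^2$. For $u<0<X$ it follows from $Q\ge0.83|u|X$. Since $\Pi=2.52/(1-u)\ge1$, we conclude that
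\[
\Pi Q\ge F(X):=\max\Big\{0.38X^2,\ \frac{0.96X^2}{1+X^+/2}\Big\}.
\]
The function $F$ is convex, so $\av{\Pi Q}\ge\av{F(X)}\ge\av{F(\bar X)}$ by the conditional Jensen inequality. Both $F(\bar X)/\bar X^2$ and $h$ are non-increasing in $s$. Evaluating them at the endpoints gives
\[
\begin{array}{c|cccc}
s&(0,1)&(1,\frac32]&[\frac32,\frac94]&[\frac94,\infty)\\\hline
F(\bar X)/\bar X^2\ge&0.96&0.71&0.49&0.38\\
h(s)\le&0.95&0.59&0.482&0.374
\end{array}
\]
So \eqref{simid} forces $s=1$ on the support, and then $\av{F(X)}=0$. Again $\zeta=\xi=0$, and we finish as in Step 3.
\end{proof}

\section{Main results on the stochastic individual-based model}\label{sec-stoch}

\subsection{Statement of results}
Fix $\beta>0$ as in Theorem~\ref{thm-BT}. We write \emph{whp} for ``with probability tending to one as $K\to\infty$, conditional on $\mathcal I$''. Recall that $\P(\mathcal I)\to1-s_{2a}>0$ and that $T_\beta\sim\log K/\lambda^*$ on $\mathcal I$. We say that a type \emph{persists} if there are $\beta_0,c,T>0$ such that whp each of its sub-types has at least $\beta_0K$ individuals throughout $[T_\beta+T,e^{cK}]$.

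\begin{theorem}[Survival for exponentially long times]\label{thm-persist}
Assume \eqref{E}.
\begin{enumerate}[(I)]
\item Type 3 persists.
\item Type 2 persists if $\ns$ attracts its face. This is the case under \eqref{G} and under \eqref{sim}.
\item Type 1 persists if \twoC\ fails. It also persists if \twoC\ holds, $f_1(\nt)>0$ and $\nt$ attracts its face.
\end{enumerate}
\end{theorem}

\begin{remark}[An explicit criterion for six-type coexistence]
Under \eqref{G} or \eqref{sim}, the stability hypothesis in \eqref{E} is automatic. Then all six types persist as soon as
\[
pg_2\le CS^*<g_1\qquad\text{and}\qquad \lambda_1-\lambda_2<q(\eta-\theta)y^* .
\]
This covers the whole light green region of \cite[Figure 1]{BT25}. By Proposition~\ref{prop-unstable}, these conditions do not make the coexistence equilibrium stable.
\end{remark}

\begin{theorem}[The complete invasion for short stages]\label{thm-short}
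Let the parameters be in the short-stage regime, with $f_2(\ns)>0$. Then \eqref{E} holds. For every $\delta>0$ there are $c,T>0$ such that whp
\[
\|\bN^K(t)-\mathbf n_\infty\|\le\delta\qquad\text{for all }t\in[T_\beta+T,e^{cK}].
\]
If \twoC\ holds and $f_1(\nt)<0$, then $\mathbf n_\infty=\nt$ and, conditional on $\mathcal I$,
\[
\frac{T_0^1}{\log K}\longrightarrow\frac1{\lambda^*}+\frac1{|\wt\lambda|}\qquad\text{in probability.}
\]
Otherwise $\mathbf n_\infty=\mathbf x$. In that case, for small $\beta$ and $\delta$, the first time at which $\|\bN^K-\mathbf x\|\le\delta$ lies in $[T_\beta,T_\beta+T]$ whp.
\end{theorem}

This is \cite[Conjecture 4.2]{BT25} in the short-stage regime. The term $1/\wt\lambda$ printed there has to be read as $1/|\wt\lambda|$ in the case of fixation and as $1/\lambda^*$ in the case of coexistence.

\begin{theorem}[Emergence followed by extinction]\label{thm-back}
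There is a non-empty open set of parameters, with $m=10$, on which \eqref{E} and \twoC\ hold, $\nt$ is stable in its face, and $f_1(\nt)<0$, but the following is true. For some $L,\beta_0,c>0$, whp
\[
T_0^2\le L\log K\qquad\text{and}\qquad N_1(t)\wedge N_3(t)\ge\beta_0K\quad\text{for all }t\in[L\log K,e^{cK}].
\]
\end{theorem}

These are the hypotheses under which \cite[Conjecture 4.2(C)(ii)]{BT25} predicts fixation of type 2. So that conjecture is false, and Theorem~\ref{thm-persist}(II) does not hold under \eqref{E} alone.

\begin{remark}[Interpretation]
At equilibrium the virus is abundant, so dormancy pays. The growing mutant population absorbs the free virions faster than lysis replaces them, and both host types escape to carrying capacity. From then on, long periods with few virions alternate with crashes. The mutant pays its cost during the former. During the latter it gains almost nothing, because in \eqref{ex1} dormant and infected cells die at the same rate. The oscillation continues after the mutant has gone.
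\end{remark}

\subsection{Proof of Theorems~\ref{thm-persist} and~\ref{thm-short}}
We use the law of large numbers with exponential error bound; see \cite[Section 4]{DN08}. For every compact $\mathcal K\subset\R_+^6$ and all $T,\delta>0$, there is $c>0$ such that, for large $K$ and all initial states $\bz\in\mathcal K$,
\begin{equation}\label{LLN}
\P_{\bz}\Big(\sup_{t\le T}\|\bN^K(t)-\varphi_t\bz\|>\delta\Big)\le e^{-2cK}.
\end{equation}

\begin{lemma}\label{lem-trap}
Let $\Gamma$ be absorbing for $\cX$, and let $\Gamma^\delta$ be its closed $\delta$-neighbourhood in $\R_+^6$. There is $c>0$ with the following property. For every compact $\mathcal K\subset\cX$ there is $T$ such that, uniformly in $\bz\in\mathcal K$,
\[
\P_{\bz}\big(\bN^K(t)\in\Gamma^\delta\text{ for all }t\in[T,e^{cK}]\big)\to1 .
\]
\end{lemma}

\begin{proof}
Decrease $\delta$ so that $\Gamma^\delta\subset\cX$, and choose $T_0\ge1$ with $\varphi_t\Gamma^\delta\subset\Gamma$ for all $t\ge T_0$. By \eqref{LLN}, if $\bN^K(s)\in\Gamma^\delta$, then $\bN^K$ is in $\Gamma^\delta$ throughout $[s+T_0,s+2T_0]$, except with probability $e^{-2cK}$. Started in $\mathcal K$, the chain is in $\Gamma^\delta$ at a fixed time $s_0$ with probability tending to one. A union bound over $s=s_0+lT_0$, $0\le l\le e^{cK}$, finishes the proof.
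\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-persist}]
Apply Lemma~\ref{lem-trap} to $\cX=\R_+^6$. Together with Theorem~\ref{thm-BT}, it gives $\bN^K(T_\beta)\in\mathcal K:=[\beta,L]^6$ whp. Let $\cX$ be one of the other permanent sets of Proposition~\ref{prop-perm}, with absorbing set $\Gamma$. Then $\mathcal K\subset\cX$, and $\varphi_1\Gamma$ is absorbing too. On this compact set, $y$ is positive. If $n_k>0$ on $\cX$, then all coordinates of type $k$ are positive on it as well. The claims follow from the strong Markov property at $T_\beta$, Lemma~\ref{lem-trap} with small $\delta$, and Proposition~\ref{prop-global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-short}]
By Proposition~\ref{prop-short}, \eqref{E} holds and the basin of attraction of $\mathbf n_\infty$ contains $[\beta,L]^6$. Every small closed ball in $\R_+^6$ around $\mathbf n_\infty$ is absorbing for this basin. So the first claim follows from Lemma~\ref{lem-trap} as above. The last claim follows from it once $\beta+\delta$ is below every coordinate of $\mathbf x$.

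Let $\mathbf n_\infty=\nt$, put $\gamma=|\wt\lambda|$, and fix $\eps\in(0,\gamma/2)$. Let $U=\bu\cdot(N_{1a},N_{1i})$, where $\bu$ is a positive left Perron vector of $\mathsf A_1(\nt)$. Choose $\delta$ so small that, in the $\delta$-ball around $\nt$, the drift of $U$ lies between $-(\gamma+\eps)U$ and $-(\gamma-\eps)U$. In this ball, $U$ makes bounded jumps at total rate at most $LU$.

Restart time at $T_\beta+T$, and let $\varsigma$ be the exit time from the ball. Whp $\varsigma>K$. Also $K/L\le U(0)\le LK$ whp, by \eqref{LLN} and because $n_1>0$ on $\varphi_T([\beta,L]^6)$. The upper bound on the drift gives
\[
\E[U(t);t<\varsigma]\le U(0)e^{-(\gamma-\eps)t}.
\]
So whp type 1 is extinct at time $\log K/(\gamma-2\eps)$. The lower bound gives $e^{(\gamma+\eps)t}U(t)\ge U(0)+\mathcal M(t)$ for $t<\varsigma$, where $\mathcal M$ is a martingale started at $0$ with
\[
\E\,\mathcal M(t\wedge\varsigma)^2\le L\int_0^te^{2(\gamma+\eps)s}\,\E[U(s);s<\varsigma]\,\dd s\le LU(0)e^{(\gamma+3\eps)t}.
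\]
By Chebyshev's inequality, $\P(U(t)=0,\,t<\varsigma)\le Le^{(\gamma+3\eps)t}/U(0)$. This tends to zero for $t=\log K/(\gamma+4\eps)$. Now let $\eps\downarrow0$ and use Theorem~\ref{thm-BT}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-back}}
Fix parameters as in Proposition~\ref{prop-back}.

\emph{Step i) The chain enters $O$.} Let $\mathcal B$ be the open set of points whose forward orbit meets $O$. By Proposition~\ref{prop-back}(3), it contains the whole positive branch. Choose $\eps<\beta$ so small that every backward orbit staying within $2\eps$ of $\ns$ lies in the unstable manifold. The sets
\[
\mathcal U_s=\big\{\varphi_s\bz:\ \bz\in\R_+^6,\ \ \|\varphi_t\bz-\ns\|\le2\eps\text{ for }0\le t\le s,\ \ \|\varphi_s\bz-\ns\|\ge\eps/2\big\}
\]
are compact and decrease in $s$. Their intersection lies in the positive branch. Hence, for some $s$ and some $\delta<\eps/2$, the closed $\delta$-neighbourhood $\mathcal U_s^\delta$ is contained in $\mathcal B$.

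Let $\varsigma$ be the first time at which $\|\bN^K-\ns\|>\eps$. By \eqref{LLN} and Theorem~\ref{thm-BT}, whp $s<\varsigma\le T_\beta\le L\log K$. Apply \eqref{LLN} with horizon $s+1$ at every integer time $l<\varsigma\wedge K$. Whp none of these approximations fails, and the one at $l=\lfloor\varsigma-s\rfloor$ gives $\bN^K(\varsigma)\in\mathcal U_s^\delta$. By compactness, all orbits from $\mathcal U_s^\delta$ visit a fixed compact subset of $O$ within a bounded time. So whp the chain enters $O$ by time $L\log K$.

\emph{Step ii) The chain keeps returning to $O$.} From then on, divide time into rounds. A round that starts at $\bz\in O$ lasts $t(\bz)$. It is \emph{good} if the chain stays within $\delta$ of $t\mapsto\varphi_t\bz$ throughout. For small $\delta$, good rounds end in $O$. Also $N_1^K$ is bounded below during good rounds, because $n_1>0$ on the compact set $\varphi_{[0,T]}\overline O$. By \eqref{LLN}, whp the first $e^{cK}$ rounds are good. This gives the claim on $N_1$. The claim on $N_3$ is Theorem~\ref{thm-persist}(I).

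\emph{Step iii) Type 2 dies out.} The drift of $\bN_2^K=(N_{2a}^K,N_{2d}^K,N_{2i}^K)^{\mathsf T}$ is $\mathsf A_2(\bN^K)\bN_2^K$. In a round started at $\bz$, and until the deviation first exceeds $\delta$, we have entrywise
\[
\mathsf A_2(\bN^K(t))\le\mathsf A^\delta(t):=\mathsf A_2(\varphi_t\bz)+L\delta\,\mathbf 1\mathbf 1^{\mathsf T}.
\]
Let $\bu$ solve $-\dot\bu=\mathsf A^\delta(t)^{\mathsf T}\bu$ with $\bu(t(\bz))=\mathbf 1$. The off-diagonal entries are non-negative, so $\bu\ge0$. Hence $\bu\cdot\bN_2^K$, stopped at that deviation time, is a non-negative supermartingale. For $\delta=0$, its initial value would be $n_2(\varphi_{t(\bz)}\bz)$. By Gronwall's lemma, it exceeds this by at most $L\delta\,n_2(\bz)$. As $n_1$ is bounded above and below on $\overline O$, for small $\delta$ we get
\[
\E_{\bz}\big[\chi(\bN^K(t(\bz)));\text{ the round is good}\big]\le(\tfrac12+L\delta)\chi(\bz)\le\tfrac34\chi(\bz).
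\]
A state in $O$ with $N_2\ge1$ has $\chi\ge1/(LK)$. So the probability that $l$ rounds are good and type 2 survives them is at most $LK(3/4)^l$. Each round lasts at most $T$, and therefore $T_0^2\le L\log K$ whp.

\emph{Step iv) Openness.} Parts (1) and (2) of Proposition~\ref{prop-back} persist under small changes of the parameters, and so does the fact that the positive branch meets $O$. For nearby parameters, solutions from $\overline O$ stay within $\delta/2$ of the original ones on $[0,T]$, and $\mathsf A_2$ changes by at most $\delta$ along them. So Steps i)--iii) apply with the same $O$, the same $t(\bz)$, and the same definition of a good round. \qed

\section{Discussion}\label{sec-disc}

\subsection{Related literature}
The model, its equilibria, the invasion conditions and Theorem~\ref{thm-BT} are due to Blath and Tóbiás \cite{BT25}. They also anticipated that type 2 cannot eliminate the virus, and noted that global convergence of \eqref{ode} would give the stochastic conjectures. The systems with one host type, including their persistence and Hopf bifurcations, were studied in \cite{BK98,BT23}. Recently, Billiard, Mian, Smadi and Tóbiás \cite{BMST26} treated the initial phase of an invasion into a resident limit cycle, for an unstructured mutant. They explore the later phase mostly numerically. In Theorem~\ref{thm-back} the residents start at equilibrium, and the mutant itself causes the oscillations.

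That an invader can move the resident to another attractor and then be excluded is known from other models \cite{D98,MD01}, under the name ``the resident strikes back''. Proposition~\ref{prop-unstable} was suggested by the cycles that arise when prey have a cheap and effective defence \cite{JE07}.

Several of our tools are standard. Lemma~\ref{lem-avg} follows \cite{H84,S00,HS10}. Exponentially long stays near attractors are treated in \cite{FS14}, the escape from a boundary equilibrium in \cite{BHKK15}, and the division of an invasion into three phases in \cite{C06}. Appendix~\ref{app-short} combines uniform local stability with uniform permanence, in the spirit of \cite{SW99}. Its limit is a Lotka--Volterra system with two prey and one predator, a class studied for example in \cite{TA83}.

\subsection{Perspectives for future work}
We have not classified the outcome for all parameters. Condition \eqref{G} is not necessary, as \eqref{sim} shows, and we have no explicit analogue of it for $\nt$. The threshold $R$ in Proposition~\ref{prop-short} is not explicit. In particular, for the parameters \eqref{sim} we prove that the dormancy trait persists, but not that the population approaches an equilibrium. Nor do we identify the attractors in the two counterexamples as periodic orbits.

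\appendix

\section{Proof of Proposition~\ref{prop-short}}\label{app-short}

Setting $i=d=j=0$ in \eqref{ABY}, with parameters $\mathfrak p_0$, gives the Lotka--Volterra system
\begin{equation}\label{LV}
\dot a=af_1,\qquad \dot b=bf_2,\qquad \dot y=yf_3,\qquad H=a+b .
\end{equation}
Its equilibria in $\R_+^3$ are $0$, $\be_1=(g_1/C,0,0)$, $\be_2=(0,g_2/C,0)$, $\be^*=(S^*,0,y^*_\infty)$, the point $\wt\be=(0,S^*/p,\wt y_\infty)$ if $\wt y_\infty>0$, and at most one positive point $\be^\circ=(a^\circ,b^\circ,y^\circ)$. The last requires $(\ell_1-\ell_2)y^\circ=g_1-g_2$, and hence $\ell_1>\ell_2$.

\emph{Step 1: Invariant measures of \eqref{LV} are carried by equilibria.} An ergodic measure is carried by an open face of $\R_+^3$. By the ergodic theorem and recurrence, $f_k$ has mean zero for each coordinate that is positive there. The $f_k$ are affine, so the barycentre is an equilibrium in that face. This excludes the face $\{y=0,\,a,b>0\}$. The claim is clear on the axes.

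Consider the interior, so that $\be^\circ$ exists. A superscript $\circ$ denotes the value at $\be^\circ$. Put $G=a/\ell_1+pb/\ell_2$, $\zeta=\ell_1\log b-\ell_2\log a$, and
\[
V_0=\frac{a-a^\circ\log a}{\ell_1}+\frac{p(b-b^\circ\log b)}{\ell_2}+\frac{y-y^\circ\log y}{\alpha}.
\]
Then
\[
\dot V_0=-C(H-H^\circ)(G-G^\circ),\qquad \dot\zeta=-C(\ell_1-\ell_2)(H-H^\circ).
\]
Volterra's function $V_0$ need not be monotone, so we correct it. Each level set of $\zeta$ in the $(a,b)$-plane is a curve $b=\mathrm{const}\cdot a^{\ell_2/\ell_1}$, along which $H$ and $G$ increase strictly from $0$ to $\infty$. Let $\widehat G(\zeta)$ be the value of $G$ at the point of this curve with $H=H^\circ$. Then
\[
V=V_0-\frac1{\ell_1-\ell_2}\int_0^\zeta(\widehat G(s)-G^\circ)\,\dd s\qquad\text{satisfies}\qquad \dot V=-C(H-H^\circ)(G-\widehat G(\zeta))\le0,
\]
with equality only if $H=H^\circ$. Along a recurrent orbit $V$ is constant, so $H\equiv H^\circ$. Then $\dot H=0$ gives $y\equiv y^\circ$, and $\dot y=0$ gives $S\equiv S^*$. Thus the orbit is $\be^\circ$. In the two host--virus planes, the same argument works with $V_0$ alone, centred at $\be^*$ or $\wt\be$ and without the term of the absent host.

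\emph{Step 2: The candidates for the limit.} Let $\mathcal S$ consist of $\be^*$ if $f_2(\be^*)<0$, of $\wt\be$ if it exists and $f_1(\wt\be)<0$, and of $\be^\circ$ if it exists. All these points are stable for \eqref{LV}. For $\be^*$ and $\wt\be$, the Jacobi matrix within the plane has negative trace and positive determinant, and the third eigenvalue is $f_2(\be^*)$ or $f_1(\wt\be)$. At $\be^\circ$, the characteristic polynomial is
\[
z^3+CH^\circ z^2+\alpha y^\circ(\ell_1a^\circ+p\ell_2b^\circ)z+C\alpha q(\ell_1-\ell_2)a^\circ b^\circ y^\circ,
\]
which satisfies the Routh--Hurwitz condition because $0<q(\ell_1-\ell_2)<\ell_1$.

For small $\eps>0$, the function $\Phi=f_1+\eps f_3+\eps^2f_2$ is positive at every equilibrium outside $\mathcal S$. Indeed, $f_1>0$ at $0$ and $\be_2$, and $f_1=0<f_3$ at $\be_1$. By non-criticality, $f_1>0$ at $\wt\be$ if $\wt\be\notin\mathcal S$, and $f_1=f_3=0<f_2$ at $\be^*$ if $\be^*\notin\mathcal S$.

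\emph{Step 3: Uniform local attraction.} In the coordinates $\bz=(A,B,Y)$ and $\bw=(i,d,j)$, the system \eqref{ode} reads
\[
\dot\bz=\mathbf F(\bz,\bw),\qquad \dot\bw=-\mathsf D\bw+\mathbf G(\bz,\bw),\qquad \mathsf D=\operatorname{diag}(\rho,\tau,\rho).
\]
Here $\mathbf F$ and $\mathbf G$ are polynomials whose coefficients depend smoothly on $\mathfrak p$ and not on $\rho,\tau$. At $\mathfrak p_0$, the field $\mathbf F(\cdot,0)$ is that of \eqref{LV}.

Let $\be\in\mathcal S$, with Jacobi matrix $\mathsf J$. Apply the implicit function theorem to $\mathbf F=0$, $\bw=\mathsf D^{-1}\mathbf G$. It gives a locally unique equilibrium $\mathbf n(\be)$ of \eqref{ode}, which tends to $(\be,0)$ as $\mathfrak p\to\mathfrak p_0$ and $\rho\wedge\tau\to\infty$. By uniqueness, $\mathbf n(\be^*)=\ns$ and $\mathbf n(\wt\be)=\nt$. The point $\mathbf n(\be^\circ)$ is coordinatewise positive.

Let $\mathsf Q$ be positive definite with $\mathsf Q\mathsf J+\mathsf J^{\mathsf T}\mathsf Q=-\mathrm{Id}$, and let $(\bz',\bw')$ be the deviation from $\mathbf n(\be)$. For $\mathfrak p$ near $\mathfrak p_0$ and large $\rho\wedge\tau$, on a ball of fixed radius and in Euclidean norms,
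\[
\ddt\big(\bz'^{\mathsf T}\mathsf Q\bz'+|\bw'|^2\big)\le-\tfrac12|\bz'|^2+L|\bz'||\bw'|-(2(\rho\wedge\tau)-L)|\bw'|^2\le-\tfrac14(|\bz'|^2+|\bw'|^2).
\]
So $\mathbf n(\be)$ is stable, and it attracts a neighbourhood of $(\be,0)$ that does not depend on the parameters.

\emph{Step 4: Global attraction.} Suppose that there are parameters with $\mathfrak p_l\to\mathfrak p_0$ and $\rho_l\wedge\tau_l\to\infty$, and for each $l$ a solution with $A,B,Y>0$ that converges to no $\mathbf n(\be)$, $\be\in\mathcal S$. By Lemma~\ref{lem-bounds} and \eqref{ABY}, each of these solutions eventually lies in a fixed compact set and satisfies
\[
\bw=o(1),\qquad \dot z_k/z_k=f_k(\bz)+o(1)\quad(k=1,2,3).
\]
Here $f_k$ is as in \eqref{LV}, and $o(1)\to0$ as $l\to\infty$.

Let $\nu_l$ be a limit point of the occupation measures of $\bz$, and let $\nu$ be a limit point of $(\nu_l)$. Then $\int\nabla h\cdot\mathbf F(\cdot,0)\,\dd\nu=0$ for all $h\in C^1$, so $\nu$ is invariant for \eqref{LV}. By Step 3, $\nu(\mathcal S)=0$. By Steps 1 and 2, $\int\Phi\,\dd\nu>0$. But each $\log z_k$ is bounded above, so $\int f_k\,\dd\nu\le0$ for all $k$. This is a contradiction.

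Thus, for suitable $\mathcal P$ and $R$, the basins of the points $\mathbf n(\be)$ cover the connected set $\{n_1,n_2,W>0\}$. They are open and disjoint, and each of them meets this set. So $\mathcal S$ has exactly one element. After shrinking $\mathcal P$ and increasing $R$, the numbers $f_2(\ns)$ and $f_1(\nt)$ have the signs of $f_2(\be^*)$ and $f_1(\wt\be)$. This gives (i)--(iii).

For the statement on the faces, repeat Steps 3 and 4 within each face. Use $\mathcal S=\{\be^*\}$ and $\Phi=f_1+\eps f_3$ for $\ns$, and $\mathcal S=\{\wt\be\}$ and $\Phi=f_2+\eps f_3$ for $\nt$. \qed

\section{Proof of Propositions~\ref{prop-back} and~\ref{prop-unstable}}\label{app-counter}

Assume \eqref{ex1}. Then $\rho=2$, $\tau=g+1$, $M=5$, $S^*=1/8$, and
\begin{equation}\label{Wex}
\dot W=8W-\tfrac{17}2y=-\tfrac12W+\tfrac{17}2I .
\end{equation}
In Sections~\ref{ss-eq} and~\ref{ss-branch} we take $C=0$. All conclusions there persist for small $C>0$, once $g$ is fixed.

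\subsection{The equilibria}\label{ss-eq}
We have $y^*=2(g+1)$ and $\wt y=g/\ell_2\sim8g$, while $q(\eta-\theta)\to3/8$ as $g\to\infty$. So $f_2(\ns)>0>f_1(\nt)$ for large $g$. In \eqref{RH}, $c_1>3$, $c_2=3y^*/16$ and $c_3=y^*/2$. Hence $\ns$ is stable in its face.

Take the Jacobi matrix at $\nt$ in the variables $(b,d,j/g,y/g)$, and divide its first two rows by $g$. As $g\to\infty$, the result tends to
\[
\begin{pmatrix}-7&1&1&-1/2\\6&-1&0&3/8\\2&0&-2&1/8\\-2&0&10&-5/8\end{pmatrix}.
\]
So two eigenvalues of the Jacobi matrix, divided by $g$, tend to those of the upper left block $\left(\begin{smallmatrix}-7&1\\6&-1\end{smallmatrix}\right)$. The other two tend to those of its Schur complement $\left(\begin{smallmatrix}0&-1/8\\8&-3/8\end{smallmatrix}\right)$. Both matrices have negative trace and positive determinant. This proves part (1) of Proposition~\ref{prop-back}.

\subsection{The unstable manifold}\label{ss-branch}
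Put $\eps=1/g$, let a hat denote division by $g$, and let a prime denote the derivative with respect to $gt$. Then
\begin{align*}
a'&=a(1+\eps-\hat y)+\hat\imath,& \hat\imath'&=\eps(\hat ya-2\hat\imath),\\
\hat b'&=\hat b(1-\hat y)+\hat d+\eps\hat\jmath,& \hat d'&=\tfrac34\hat y\hat b-(1+\eps)\hat d,\\
\hat\jmath'&=\tfrac14\hat y\hat b-2\eps\hat\jmath,& \hat y'&=-\tfrac14\hat y\hat b+\eps\big(10(\hat\imath+\hat\jmath)-\hat ya-\tfrac12\hat y\big).
\end{align*}
The equilibrium $\ns$ has $a=1/8$, $\hat\imath=(1+\eps)/8$ and $\hat y=2(1+\eps)$. At $\eps=0$ its eigenvalues are $-1,0,0$ in the face, and $0$ and $-1\pm\sqrt{3/2}$ in the type 2 block. For small $\eps>0$ the eigenvalue of this block near zero is negative, because $\det\mathsf A_2(\ns)=\rho\tau f_2(\ns)>0$. So $\ns$ is hyperbolic with one unstable direction. The type 2 part of this direction is a Perron vector, so one branch has positive type 2 coordinates near $\ns$ and the other has negative ones. This proves part (2).

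A simple positive eigenvalue that exceeds the real parts of all others has a strong unstable curve, which depends continuously on the vector field \cite[Section 5]{HPS77}. So we may first follow the positive branch at $\eps=0$. Along it, $\hat W$ is constant and $\hat y\le2$. Moreover,
\[
(\hat d+3\hat y)'=-\hat d\le0,\qquad (\hat b+\tfrac56\hat d)'=(1-\tfrac38\hat y)\hat b+\tfrac16\hat d\ge\tfrac15(\hat b+\tfrac56\hat d).
\]
Thus $\hat W$ and $\hat d$ stay bounded while $\hat b\to\infty$. We can therefore fix $g\ge37$ so large that the positive branch contains a point $\bz_0$ with $H>1$ and $4W+d<H/4$. At this point $n_1,W>0$. Fix $h_0>H(\bz_0)$ and $\chi_0>\chi(\bz_0)$, and put
\begin{align*}
O&=\{\tfrac1{40}<H<h_0,\ \ W>w,\ \ 4W+d<H/4,\ \ n_2<\chi_0n_1\},\\
O'&=\{H=\tfrac1{20},\ \ W\ge2w,\ \ 4W+d\le H/8,\ \ n_2\le\chi_0n_1/2\}.
\end{align*}
The number $w=w(C)>0$ will be chosen below, and it tends to zero with $C$. For small $C$, the positive branch passes close to $\bz_0$ and so meets $O$. Also $O$ meets $\{n_2=0\}$, and $\ns\notin\overline O$ because $W>H$ at $\ns$. It remains to prove the return property.

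\subsection{One oscillation}
Let $\Lambda=\log(1/C)$, and take a solution starting in $\overline O$. In this section, the constants $L$ and the terms $O(1)$ and $o(1)$ (as $C\to0$) depend on $g,h_0,\chi_0$, but not on $w$ or on the starting point. If $n_2=0$, the statements on $\pi_2$ below are to be ignored.

Let $\pi_1=a/n_1$, $\pi_2=b/n_2$ and $\pi=(a+b)/H$ be the active fractions. Put $G_k=g_k+1-CH$. Then $0\le G_2=G_1-1\le g+1$, since $CH\le g_1$. Because $v=\kappa\mu_1=1$, we have $\dot n_k=(\pi_kG_k-1)n_k$. Therefore
\begin{gather}
\max\{-1,\ g-CH-(g+1)(1-\pi)\}\le\dot H/H\le g+1,\label{Hb}\\
\dot\chi\le\chi\,\min\{-1+L(1-\pi_1),\ L\pi_2\}.\label{chib}
\end{gather}
Each $\varpi\in\{\pi_1,\pi_2,\pi\}$ satisfies $\dot\varpi=-y\varpi+\Theta(1-\varpi)$ for some function $\Theta$ with $1\le\Theta\le2g+2$. So over every time interval,
\begin{equation}\label{pib}
\int(1-\varpi)\le1+\int y,\qquad \int y\varpi\le1+L\int(1-\varpi).
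\end{equation}
Finally, $\ddt(d-3j)\le-2(d-3j)$. Together with \eqref{Wex}, this gives
\begin{equation}\label{Eb}
(1-\pi)H=I+d\le E:=4W+d(0)e^{-2t},\qquad \dot E\le8E .
\end{equation}

\emph{Phase 1: The hosts outgrow the virus.} As long as $CH\le g/2$ and $E\le H/4$, \eqref{Hb} gives $\dot H/H\ge(g-1)/4\ge9$. Hence $E/H\le e^{-t}/4$ up to the time $t_1$ at which $CH=g/2$. Moreover, $\Lambda/(g+1)-L\le t_1\le L\Lambda$.

\emph{Phase 2: The virus catches up.} Let $t_2$ be the first time after $t_1$ with $E=H/4$. On $[t_1,t_2]$ we have $CH\ge g/2$, since $\dot H>0$ at that level. For $t\le t_2$ we have $\pi\ge3/4$. So \eqref{Eb}, \eqref{Wex} and \eqref{pib} give
\[
\int_0^t(1-\pi)\le L+LC\int_0^tW,\qquad 8\int_0^tW\le W(t)+\frac{17}2\int_0^ty\le\frac LC+L\int_0^t(1-\pi).
\]
For small $C$, it follows that $\int_0^{t_2}W\le L/C$. Then the integrals of $1-\pi$, $y$ and $1-\pi_1$ over $[0,t_2]$ are at most $L$.

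On $[t_1,t_2]$ we have $S\ge\pi H/4>S^*$, so $Y$ increases and $5W\ge Y\ge we^{-t_1/2}$. Hence $t_2$ is bounded in terms of $C$ and $w$. By \eqref{chib},
\begin{equation}\label{gain}
\chi(t_2)\le Le^{-t_1}\chi(0)\le LC^{1/(g+1)}\chi(0).
\end{equation}
Also $W(t_2)\ge1/(LC)$, and the ratio $Z=W/n_1$ satisfies $Z(t_2)\le(1+\chi(t_2))/16<1$.

\emph{Phase 3: The virus overtakes the hosts.} Let $t_3$ be the first time after $t_2$ with $Z=1$. Before $t_3$ we have $y\le a$, so $y^2\le Ly\pi_1/C$. Fix $s>0$. On $[t_2,t_3\wedge(t_2+s)]$, \eqref{pib} gives $\int y^2\le L(1+s)/C$, while $W\ge e^{-s/2}/(LC)$. Thus $\int y/W=o(1)$ on this interval, and by \eqref{Wex},
\[
(g+1)/C\ge W(t)\ge W(t_2)e^{8(t-t_2)-o(1)} .
\]
For a sufficiently large constant $s$, this is impossible at $t=t_2+s$. So $t_3\le t_2+L$. Consequently $\log W(t_3)=\Lambda+O(1)$, and \eqref{gain} also holds at $t_3$.

\emph{Phase 4: The crash.} Let $\delta=1/(100(g+2))$. Let $t_4$ be the first time after $t_3$ at which
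\[
W=\Lambda^4,\qquad\text{or}\quad Z=1-\delta,\qquad\text{or}\quad \chi=\delta,\qquad\text{or}\quad t=t_3+3\Lambda .
\]
We show that only the first alternative can occur. On $[t_3,t_4]$,
\[
\frac yW=1-\frac IW\ge1-\frac{1-\pi_1+\chi}Z\ge\frac{\pi_1-2\delta}{1-\delta},\qquad\text{so}\qquad(\pi_1-2\delta)^+\le\Big(\frac{y\pi_1}W\Big)^{1/2}.
\]
By \eqref{pib} and the Cauchy--Schwarz inequality, $\int_{t_3}^{t_4}(\pi_1-2\delta)^+\le L/\Lambda$. Since $\dot Z/Z\ge\frac12-(g+2)\pi_1$, we obtain
\[
\log Z(t)\ge\tfrac14(t-t_3)-o(1).
\]
This excludes $Z=1-\delta$. It also shows that $I/W\le2/Z$ has a bounded integral. So \eqref{Wex} gives $\log W(t)=\Lambda-(t-t_3)/2+O(1)$, which excludes $t_4=t_3+3\Lambda$. After time $t_3+L$ we have $Z\ge4$, and hence $y\ge W/2\ge\Lambda^4/2$. So \eqref{pib} gives $\int_{t_3}^{t_4}\pi_2\le L$. By \eqref{chib}, the bound \eqref{gain} holds at $t_4$, which excludes $\chi=\delta$.

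Thus $W(t_4)=\Lambda^4$ and $t_4-t_3=(2-o(1))\Lambda$. From $H\le2W/Z$ and \eqref{Hb} we get $C^3\le H(t_4)\le C^{1/3}$.

\emph{Phase 5: The hosts recover first.} Let $t_5$ be the first time after $t_4$ with $H=1/20$. By \eqref{Hb}, $t_5-t_4\ge\Lambda/L$. On $[t_4,t_5]$,
\[
\ddt(y+6I)=5yS-\tfrac12y-2I\le-\tfrac14(y+6I),\qquad\text{so}\qquad W(t)\le6\Lambda^4e^{-(t-t_4)/4}.
\]
With $t'=t_4+20\log\Lambda$, this gives $\int_{t'}^{t_5}y\le1$. By \eqref{pib}, the integrals of $1-\pi$ and $1-\pi_1$ over $[t',t_5]$ are at most $2$. Now \eqref{Hb} gives $t_5-t_4\le L\Lambda$, and \eqref{chib} gives
\[
\chi(t_5)\le\Lambda^LC^{1/(g+1)}\chi(0)\le\tfrac12\chi(0).
\]
Further, $W(t_5)=o(1)$, and so $d(t_5)=o(1)$ by \eqref{Eb}. On the other hand, $\dot W\ge-W/2$ gives $W(t_5)\ge C^{L_1}$ with a constant $L_1\ge1$ that does not depend on $w$.

Choose $w=C^{L_1}/2$. Then the solution is in $O'$ at time $t_5$, and $1\le t_5\le T$ for some $T$ that does not depend on the starting point. This proves part (3) and completes the proof of Proposition~\ref{prop-back}. \qed

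\subsection{Proof of Proposition~\ref{prop-unstable}}
First let $r=p=0$. Then $S^*=1$, $y^*=3$ and $f_2(\ns)=2$, and \eqref{G} reads $0.6\le1$. For small $r,p>0$, the claims on \eqref{E}, \eqref{G} and \twoC\ follow by continuity and Proposition~\ref{prop-global}.

At $r=p=0$, the point $(a,i,b,d,j,y)=(1,1,3,1,0,1)$ is an equilibrium. In the coordinates $(j,a,i,y,b+d,d)$, its Jacobi matrix is block triangular, with diagonal blocks
\[
-1,\qquad\begin{pmatrix}-1&-1&-1&-1\\1&-1&1&0\\-0.05&0.1&-0.1&0\\-3&-3&0&-3\end{pmatrix},\qquad-4 .
\]
The middle block has the characteristic polynomial
\[
z^4+5.1z^3+5.35z^2-0.05z+0.15 .
\]
A monic real polynomial with all roots in the closed left half-plane has no negative coefficient. So there is a root with positive real part. Zero is not an eigenvalue, so the equilibrium and this property persist for small $r,p>0$. Then $j=pyb/\rho$ is positive as well. \qed

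\end{document}
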